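\documentclass{article}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\A}{\mathbf A}
\newcommand{\F}{\mathbf F}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\smallskip}
\newcommand{\subhead}[1]{\bigskip\noindent{\it #1}\par\smallskip}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1} {\it #2}\par\medskip}
\newcommand{\pt}[1]{\smallskip\noindent #1}

\begin{document}

\begin{center}
{\large Cohomological invariants of complex reflection groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

Let $k_0$ be a field and let $G\subset{\rm GL}(V)$ be a finite reflection group over $k_0$. A reflection may have any order; its fixed hyperplane is called its \emph{mirror}. Until the last section we assume that $|G|$ is invertible in $k_0$. Then $V$ lifts to characteristic $0$, and $G$ is a product of irreducible groups from the Shephard--Todd list, cf.\ [LT].

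Let $M$ be a cycle module over $k_0$ in the sense of [R], for instance Galois cohomology or Milnor $K$-theory, which we denote by $K$. Let $\Inv(G,M)$ be the group of invariants, with values in $M$, of $G$-torsors over finitely generated extensions of $k_0$. For a Weyl group, Serre [S2] showed that the mod $2$ invariants form a free module, with a basis indexed by the conjugacy classes of involutions. Hirsch [H] obtained the corresponding decomposition for all $M$ killed by $2$. We determine $\Inv(G,M)$ for every $G$ and every $M$.

An invariant is \emph{normalized} if it vanishes on the trivial torsor; it is then killed by $|G|$. We may therefore fix a prime $\ell$ and \emph{assume that $M$ is $\ell$-primary torsion}. Write $M[d]$ for the kernel of $d$ on $M$, so that $M[0]=M$.

\stat{Theorem A.}{There is a finite set $\Sigma_G$, and for each $\sigma\in\Sigma_G$ an integer $d_\sigma$ and a homogeneous invariant $e(\sigma)\in\Inv(G,K/d_\sigma)$, such that the map
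\[
\bigoplus_{\sigma\in\Sigma_G}M(k_0)[d_\sigma]\longrightarrow\Inv(G,M),\qquad (m_\sigma)\mapsto\sum e(\sigma)\,m_\sigma,
\]
is bijective for every $M$. One $e(\sigma)$ is the constant $1$, with $d_\sigma=0$. The others have positive degree, and their $d_\sigma$ are powers of $\ell$. The degrees and the $d_\sigma$ are those of the list below.}

[In particular, the mod $\ell$ cohomological invariants of $G$ form a free module over the mod $\ell$ cohomology of $k_0$.]

\smallskip
Let $|\sigma|$ be the degree of $e(\sigma)$ and put $P_G=\sum q^{|\sigma|}$. One has $\Sigma_{G\times G'}=\Sigma_G\times\Sigma_{G'}$; degrees add, and $d_{(\sigma,\sigma')}=\gcd(d_\sigma,d_{\sigma'})$. For $G$ irreducible the list is as follows. In 2--5, $P_G=1$ for the primes which are not mentioned, and $d_\sigma=\ell$ in positive degree unless otherwise stated.

\pt{1.} \emph{Rank at most $2$.} For each orbit of mirrors, take the $\ell$-part of the order of the pointwise stabilizer of a mirror. Let $\nu_1\geqslant\dots\geqslant\nu_r$ be those of these numbers which are $>1$. In degree $1$ the $d_\sigma$ are $\nu_1,\dots,\nu_r$. If $G$ has rank $2$, in degree $2$ they are $\nu_2,\dots,\nu_r$. There is nothing in higher degree.

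\pt{2.} \emph{Real groups, and $G_{24},G_{27},G_{33},G_{34}$.} For $\ell=2$, $\Sigma_G$ is the set of conjugacy classes of involutions (including $1$), the degree being the multiplicity of the eigenvalue $-1$. For the four non-real groups, $P_G=1+q+\dots+q^n$, where $n$ is the rank.

\pt{3.} \emph{The groups $G(m,p,n)$, $n\geqslant3$.} Put $d=m/p$. If $\ell\mid d$, one element of degree $1$ has $d_\sigma$ equal to the $\ell$-part of $d$; for $\ell$ odd there is no other element of positive degree. Let $\ell=2$, and let $m_2,p_2$ be the $2$-parts of $m,p$. If $m_2\leqslant2$, the answer is that of the Weyl group $G(m_2,p_2,n)$. If $4\mid m$, put $[j]=1+q+\dots+q^j$, and let $\epsilon=1$ for $d$ even and $\epsilon=0$ for $d$ odd. Then
\[
P_G=(1+q)^\epsilon\sum_{0\leqslant j<n/2}q^j[j]\ +\ R,
\]
where $R=0$ for $n$ odd, and, for $n=2j$,
\[
R=\begin{cases}
q^j[j]&\text{if $p$ is odd,}\\
2q^j[j]&\text{if $p\equiv2\pmod4$,}\\
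q^j(2+2q)Q_j&\text{if $4\mid p$ and $d$ is even,}\\
q^j(2+q)Q_j&\text{if $4\mid p$ and $d$ is odd.}
\end{cases}
\]
Here $Q_j$ is the sum of the $q^i$, $0\leqslant i<j$, such that $i$ is even or $i=j-1$.

\pt{4.} \emph{The groups $G_{25},G_{26},G_{32}$.} One has $P_G=1+q$ for $\ell=3$, and also for $G_{26}$ and $\ell=2$.

\pt{5.} \emph{The groups $G_{29},G_{31}$.} For $\ell=2$,
\[
P_{G_{29}}=1+q+2q^2+2q^3+q^4,\qquad P_{G_{31}}=1+q+q^2+q^3+q^4.
\]

\noindent{\it Examples.} Two features of the real case disappear. First, involutions no longer index the basis: $G(4,2,2)$ has five classes of involutions, and $P_G=1+3q+2q^2$. Second, abelian subgroups generated by reflections no longer detect invariants: for $G(4,4,3)$ one has $P_G=1+q+q^2$, and we shall see that the basis element of degree $2$ vanishes on all such subgroups.

\head{Definition of the scalar product}

Choose a primitive $n$-th root of unity $\zeta_n\in k_0$ for each $n$ for which one exists. By a \emph{sequence} in a finite group $G$ we mean a family $\sigma=(g_1,\dots,g_r)$ of commuting elements whose orders $n_i$ are of this kind. It defines a homomorphism $\prod\mu_{n_i}\to G$, $\zeta_{n_i}\mapsto g_i$. Let $T_\sigma$ be the $G$-torsor over $k_0(t_1,\dots,t_r)$ induced from the Kummer torsor of the $t_i^{1/n_i}$.

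For $a\in\Inv(G,M)$, the class $a(T_\sigma)$ is unramified on $\Gm^r$. Hence it has a unique expression $\sum_I\{t_I\}\lambda_I$, where $I$ runs through the subsets of $[1,r]$, $\{t_I\}$ is the symbol of the $t_i$ with $i\in I$, and $\lambda_I\in M(k_0)$. We put
\[
\sca a\sigma=\lambda_{[1,r]}.
\]
This element is antisymmetric in the $g_i$, and does not change when $\sigma$ is conjugated. For commuting reflections in a Weyl group it is the scalar product of [S2].

\stat{Theorem B.}{One can take for $\Sigma_G$ a set of sequences, the degree being the length, in such a way that $a\mapsto(\sca a\sigma)_\sigma$ is a bijection
\[
\Inv(G,M)\longrightarrow\bigoplus_{\sigma\in\Sigma_G}M(k_0)[d_\sigma]
\]
for every $M$. In particular, invariants are detected on abelian subgroups.}

The sequences are given explicitly in the proof. Theorem A follows: for $\sigma\neq\varnothing$, let $e(\sigma)$ be the invariant with values in $K/d_\sigma$ whose scalar product is $1$ with $\sigma$ and $0$ with the other elements of $\Sigma_G$.

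\subhead{Preliminaries to the proof of Theorem {\rm B}.}

Write $A^i(X)$ for Rost's groups $A^i(X,M)$; thus $A^0(X)$ is the group of unramified classes. We use the following facts from [R]: the map $M(k)\to M(k(t))$ is injective, $A^1(\A^n)=0$, and
\[
A^0(X\times\A^1)=A^0(X),\qquad A^0(X\times\Gm)=A^0(X)\oplus\{t\}A^0(X).
\]
We also use two facts from [GH], \S3. The value of an invariant on a torsor defined over a discrete valuation ring is unramified, and specializes to the value on the closed fibre. An invariant is determined by its \emph{generic value}, i.e.\ its value on $k_0(V)/k_0(V)^G$, for any faithful representation $V$.

For a reflection group, $V/G$ is an affine space. If $D$ is a prime divisor of $V/G$, let $\nu_D$ be the ramification index of $V\to V/G$ over $D$. It is $1$ unless $D$ is the image of a mirror, in which case it is the order of the pointwise stabilizer of that mirror.

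\stat{Lemma 1.}{An element $\alpha\in M(k_0(V)^G)$ is the generic value of an invariant if and only if $\nu_D\,\partial_D\alpha=0$ for every $D$.}

Indeed, by Abhyankar's lemma the generic torsor becomes unramified at $D$ when we adjoin a $\nu_D$-th root of a uniformizer. This extension does not change the residue field, and multiplies residues by $\nu_D$. So the condition is necessary.

Conversely, assume the condition and let $T$ be a torsor over $k$. The twist $V_T$ is an affine space over $k$. It has a flat map to $V/G$, whose ramification indices over $D$ are multiples of $\nu_D$. The pull-back of $\alpha$ is therefore unramified, and is an element $a(T)$ of $M(k)$. This defines an invariant. If $T$ is generic, $V_T$ has a canonical rational point over the generic point of $V/G$, and specializing there gives $a(T)=\alpha$. \hfill$\square$

\smallskip
Consequently, normalized invariants are killed by the l.c.m.\ of the $\nu_D$. Moreover, since $A^1(V/G)=0$, they correspond bijectively to the families of residues $(\beta_D)$ such that $\nu_D\beta_D=0$ and the total boundary in codimension $2$ is zero.

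\pt{\it Products.} Suppose that Theorem B holds for $G$ over all extensions of $k_0$, and let $\Gamma$ be a finite group. If $a\in\Inv(G\times\Gamma,M)$ and $T$ is a $\Gamma$-torsor over $k$, then $a(-,T)$ is an invariant of $G$ over $k$, and its scalar products are functorial in $T$. Hence
\[
\Inv(G\times\Gamma,M)=\bigoplus_{\sigma\in\Sigma_G}e(\sigma)\Inv(\Gamma,M[d_\sigma]).
\]
By concatenating sequences, this reduces Theorem B to irreducible groups.

For $G=\mu_n$, Lemma 1 gives $\Inv(G,M)=M(k_0)\oplus\{t\}M(k_0)[n]$, which is the case of rank $1$. It follows that, if a sequence $\sigma$ of $G$ centralizes a subgroup $\Gamma$, we can pull $a$ back to $\prod\mu_{n_i}\times\Gamma$ and take the top coefficient. This is an invariant $\partial_\sigma a$ of $\Gamma$, and $\sca{\partial_\sigma a}\tau=\sca a{(\sigma,\tau)}$.

Suppose also that $2M=0$ and $\sqrt{-1}\in k_0$, so that $\{t,t\}=0$ mod $2$. If $A$ is a product of groups $\mu_n\subset k_0$ and $A^*=\Hom(A,\pm1)$, we get
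\begin{equation}\label{ab}
\Inv(A,M)=\Lambda(A^*)\otimes_{\F_2}M(k_0).
\end{equation}
Thus $\sca a\sigma$ is multilinear and alternating in the terms of a sequence $\sigma$ of $A$.

\stat{Lemma 2.}{Let a finite group $\Gamma$ act faithfully on a vector space $V'$. Let $H$ be a hyperplane with pointwise stabilizer $\langle s\rangle$ and stabilizer $N=\langle s\rangle\times\Gamma'$. If $a\in\Inv(\Gamma,M)$ and $\partial_sa=0$ on $\Gamma'$, the generic value of $a$ is unramified at the image of $H$.}

The map $V'/N\to V'/\Gamma$ is \'etale at the generic point of $H/N$, with trivial residue extension. So we may assume $\Gamma=N$. Then $a$ is inflated from $N/\langle s\rangle$, and $V'/\langle s\rangle\to V'/N$ is unramified at $H$. \hfill$\square$

\pt{\it Transfers.} For $H\subset G$, corestriction in $M$ defines $\Cor:\Inv(H,M)\to\Inv(G,M)$. Its composite with restriction is multiplication by $(G:H)$, so restriction is injective when the index is prime to $\ell$.

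For an abelian subgroup $A$, the restriction of $\Cor b$ to $A$ is a sum over the $A$-orbits in $G/H$. The orbit of $xH$, with stabilizer $B$, contributes the transfer from $B$ to $A$ of the invariant obtained from $b$ by conjugation by $x$. In particular a fixed point $xH$ contributes $\sca b{x^{-1}\sigma x}$ to $\sca{\Cor b}\sigma$.

\stat{Lemma 3.}{Assume $2M=0$. If $A$ contains an element $s$ of order $2$ which is not in $BA^2$, the contribution of the orbit is $0$.}

Indeed, there is then a decomposition $A=A'\times\langle s\rangle$ with $B\subset A'$. Every invariant of $A'$ is the restriction of an invariant $c$ of $A$, so its transfer is $2c=0$. \hfill$\square$

\smallskip
Finally, a real representation of a finite group has Galois Stiefel--Whitney classes $w_i$, cf.\ [S1], \S25. By [V] we may view them as invariants with values in $K/2$. On a sum of characters $x$, the total class $w$ is $\prod(1+x)$.

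\subhead{Proof of Theorem {\rm B} in rank $2$.}

Let $H$ be a mirror and let $N$ be its stabilizer. Choose coordinates $x,y$ which diagonalize $N$, with $H=\{y=0\}$. Let $s$ generate the pointwise stabilizer of $H$, multiplying $y$ by $\zeta_\nu$. Let $\mu_n$ be the image of $N$ in ${\rm GL}(H)$, and choose $g\in N$ which multiplies $x$ by $\zeta_n$.

We have $k_0(V)^N=k_0(u,v)$, where $u=x^n$ and $v=y^\nu x^{-c}$ for some integer $c$. The group $N$ acts freely where $xy\neq0$. So the generic value of $a|_N$ has the form
\[
\alpha_0+\{u\}\alpha_1+\{v\}(\lambda+\{u\}\mu),
\]
with coefficients in $M(k_0)$. The residue of the generic value of $a$ along the image of $H$ is therefore $\lambda+\{u\}\mu$.

The torsor $T_{(s,g)}$ is the pull-back of the generic $N$-torsor by a substitution $u=t_2$, $v=t_1t_2^f$ with $f\in\mathbf Z$. As $\{t_2,t_2\}=\{t_2,-1\}$, we find
\[
\lambda=\sca a{(s)},\qquad\mu=\sca a{(s,g)}.
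\]
The image of $H$ is normalized by the affine line with coordinate $u$. The boundary of $\lambda+\{u\}\mu$ is $\mu$ at the origin and $0$ elsewhere.

Now let $H$ run through representatives of the orbits of mirrors. By Lemma 1, the normalized invariants correspond bijectively to the families $(\lambda_H,\mu_H)$ with $\nu_H\lambda_H=\nu_H\mu_H=0$ and
\begin{equation}\label{rec}
\sum_H\mu_H=\sum_H\sca a{(s_H,g_H)}=0.
\end{equation}
Take for $\Sigma_G$ the empty sequence and the $(s_H)$, $(s_H,g_H)$ with $\ell\mid\nu_H$, omitting one pair $(s_H,g_H)$ for which the $\ell$-part of $\nu_H$ is maximal. This proves case 1 of the list.

\subhead{Proof for the real groups, and for $G_{24},G_{27},G_{33},G_{34}$.}

All reflections have order $2$, so we may assume $\ell=2$ and $2M=0$. As in [S2], we use \emph{cubes}; here this means sequences of distinct commuting reflections. It is enough to prove three statements.

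\pt{(i)} If $\sca ac=0$ for every cube $c$, then $a=0$.

\pt{(ii)} $\sca ac$ depends only on the conjugacy class of the product of the terms of $c$.

\pt{(iii)} Each class $\sigma$ of involutions contains such a product, and there is an invariant $e(\sigma)$ with values in $K/2$ such that $\sca{e(\sigma)}c$ is $1$ if the product of $c$ is in $\sigma$, and $0$ otherwise.

\smallskip
Suppose first that $G$ is real, not necessarily irreducible. It is classical that every involution is the product of a cube. The stabilizer of the mirror of a reflection $s$ is $\langle s\rangle\times G_s$, where $G_s$ is the subgroup fixing a root of $s$; it is a real reflection group.

For (i), induction on $|G|$ gives $\partial_sa=0$ on $G_s$ for all $s$. By Lemma 2 the generic value of $a$ is unramified on $V/G$. So $a$ is constant, and it equals $\sca a\varnothing=0$.

For (ii), we use induction on the degree $r$ of the product $g$. Replace $G$ by the subgroup generated by the reflections whose roots lie in the $(-1)$-eigenspace of $g$. Then $G$ has rank $r$ and $g=-1$. Every reflection $s$ occurs in a cube with product $g$, because $gs$ is an involution of $G_s$. By induction, applied to $\partial_sa$, all such cubes give the same value $\lambda(s)$. It depends only on the conjugacy class of $s$, so we need only compare two simple reflections $s,s'$.

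If $ss'$ has odd order, they are conjugate. Otherwise $D=\langle s,s'\rangle$ contains an element $z$ which is $-1$ on the plane of $D$. The involution $gz$ is the product of a cube $c'$ which centralizes $D$. Formula (\ref{rec}), for the invariant $\partial_{c'}a$ of $D$ and the sequences $(s,zs)$ and $(s',zs')$, gives $\lambda(s)=\lambda(s')$.

For (iii), let $g\in\sigma$ have degree $r$. Its centralizer $C(g)$ acts on its $(-1)$-eigenspace $V_g^-$ in the real reflection representation. Put
\begin{equation}\label{cor}
e(\sigma)=\Cor_{C(g)}^G\,w_r(V_g^-).
\end{equation}
Let $c=(s_1,\dots,s_n)$ be a cube, and let $x_1,\dots,x_n$ be the characters dual to the $s_i$. By Lemma 3, the restriction of $e(\sigma)$ to the group generated by $c$ is the sum of the $w_r(V_{g'}^-)$ over the $g'\in\sigma$ centralized by $c$. Such a term is zero if $V_{g'}^-$ contains the trivial character. Otherwise $V_{g'}^-$ is spanned by the roots of some of the $s_i$, say those with $i\in I$. Then $g'=\prod_{i\in I}s_i$, and the term is $\prod_{i\in I}x_i$. This proves (iii).

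\smallskip
Suppose next that $G$ contains a real reflection subgroup $W$ of odd index. Statement (i) follows by restriction to $W$.

For (ii), choose in a given class of involutions an element $g$ such that $W$ contains a Sylow $2$-subgroup of $C(g)$. Every cube with product $g$ is conjugate under $C(g)$ to a cube of $W$, so (ii) for $W$ applies.

For (iii), take the transfer to $G$ of the sum of the $e(\sigma')$, where $\sigma'$ runs through the classes of $W$ contained in $\sigma$. It has the required scalar products, by Lemma 3 and because a cube has an odd number of fixed points on $G/W$.

By the tables of [T], the groups $G_{24},G_{27},G_{33},G_{34}$ contain subgroups of types $\sf B_3$, $\sf B_3$, $\sf A_1\times D_4$, $\sf D_6$, of indices $7,45,135,1701$. The same tables show that each has a single class of subgroups generated by cubes of length $r$, for $r\leqslant n/2$. Since each contains $-1$, there is one class of involutions in every degree from $0$ to $n$. This proves case 2.

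\subhead{Proof for $G=G(m,p,n)$, $n\geqslant3$.}

The field $k_0$ contains $\mu_m$, as one sees from the eigenvalues of $\diag(\zeta,\zeta,\zeta^{-2},1,\dots,1)$, where $\zeta$ has order $m$. We take $\zeta=\zeta_m$ and use the monomial representation, with coordinates $x_1,\dots,x_n$. If $\pi(g)$ is the product of the non-zero entries of $g$, then $G$ is the subgroup of $G(m,1,n)$ defined by $\pi(g)\in\mu_d$. Put
\[
\Pi=x_1\cdots x_n,\qquad h=\diag(1,\dots,1,\zeta),\qquad s_0=h^p,
\]
and let $s_i$, for $i\geqslant1$, be the transposition $(2i-1,2i)$. The element $h$ normalizes $G$. Write $a^h$ for the invariant such that $\sca{a^h}\sigma=\sca a{h\sigma h^{-1}}$.

The subgroup $G(m_2,p_2,n)$ has odd index and is a retract of $G$. For $\ell=2$ it therefore has the same invariants as $G$, and we replace $G$ by it. If $m_2\leqslant2$ it is a Weyl group. So, when $\ell=2$, we may assume that $m\geqslant4$ is a power of $2$.

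The coordinates on $V/G$ are $\Pi^d$ and the first $n-1$ elementary symmetric functions of the $x_i^m$. Outside $\Pi=0$ one has $\nu_D\leqslant2$. Hence, if $a$ is normalized, the generic value of $2a$ is $\{\Pi^d\}\mu$ with $\mu\in M(k_0)[d]$. Now $\{\Pi^d\}$ is the generic value of the invariant defined by the character $\pi$. After subtracting from $a$ a multiple of that invariant, we have $\sca a{(s_0)}=0$, and then $2a=0$.

This settles the case of odd $\ell$. For $\ell=2$ it reduces us to the case $2M=0$, which we now assume. Note that $\sqrt{-1}\in k_0$.

For $0\leqslant j\leqslant n/2$, let $U_j$ be the group of the elements of $G$ of the form
\[
\diag(u_1,u_1,\dots,u_j,u_j,1,\dots,1,v),
\]
the entries $1,\dots,1,v$ being absent if $n=2j$. Put $A_j=\langle s_1,\dots,s_j\rangle\times U_j$, and
\[
\gamma_j(a)=\partial_{(s_1,\dots,s_j)}a\ \in\ \Inv(U_j,M)=\Lambda(U_j^*)\otimes M(k_0).
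\]

\pt{\it Step 1. The invariant $a$ is determined by the $\gamma_j(a)$, together with $\gamma_{n/2}(a^h)$ if $n$ and $p$ are even.}

We need a larger class of groups. Let $B$ be a product of copies of $\mu_m$, let $Q$ be a subgroup of $B\times\mu_m$, and for any $n\geqslant1$ put
\[
\Gamma(Q,n)=\{(\beta,g)\in B\times G(m,1,n):(\beta,\pi(g))\in Q\}.
\]
Embed $Q$ in this group by means of the last diagonal entry. The centralizer of $s_1$ is $\langle s_1\rangle\times\Gamma(Q',n-2)$, where
\[
Q'=\{(\beta,u,v)\in B\times\mu_m\times\mu_m:(\beta,u^2v)\in Q\}.
\]
For $n=2$ the second factor means the abelian group $\{(\beta,u):(\beta,u^2)\in Q\}$.

We claim that an invariant $a$ of $\Gamma=\Gamma(Q,n)$ is zero if it vanishes on $Q$ and if $\partial_sa=0$ for every $G(m,1,n)$-conjugate $s$ of $s_1$.

Let $\Gamma$ act on $V'=k_0^n\oplus V_B$, where $V_B$ is the standard diagonal representation of $B$. Let $X\subset V'$ be the open set where no coordinate vanishes. Dividing first by $G(m,m,n)$ and then by $Q$, we find $X/\Gamma=\A^{n-1}\times S$. Here $S$ is the quotient by $Q$ of the torus whose coordinates are $\Pi$ and those of $V_B$. By Lemma 2, the generic value of $a$ is unramified on $X/\Gamma$, so it comes from $M(k_0(S))$. It vanishes over $k_0(V')^Q=k_0(S)(x_1,\dots,x_{n-1})$, since $a$ vanishes on $Q$. This extension is purely transcendental, and the claim follows.

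Start from $B=1$ and $Q=\mu_d$. After $j$ steps $Q$ has become $U_j$. By descending induction on $j$, the claim shows that $a=0$ if $\gamma_j$ vanishes on all the $G(m,1,n)$-conjugates of $a$, for all $j$. These conjugates are obtained from the powers of $h$. If $n>2j$, then $h$ centralizes $A_j$. If $n=2j$, then $A_j$ is centralized by $\diag(1,\dots,1,\zeta,\zeta)$, which is congruent to $h^2$ modulo $G$. If $p=1$, then $h\in G$. This completes Step 1.

\pt{\it Step 2. Constraints on the $\gamma_j$.}

Conjugation in $G$ shows that $\gamma_j(a)$ and $\gamma_j(a^h)$ are symmetric, i.e.\ fixed by the permutations of the $j$ pairs of coordinates. Denote again by $u_i$ the element $u_i^{m/2}$ of $U_j^*$. Let $\varepsilon_i$ be the $i$-th elementary symmetric function of these elements in $\Lambda(U_j^*)$. We give a basis of the symmetric part of $\Lambda(U_j^*)$, and define elements $y_i,y_*$ of $U_j$; the entries $u_l$ which are not mentioned are $1$.

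\pt{(a)} $n>2j$. The map $(u_1,\dots,u_j,\pi)$ identifies $U_j$ with $\mu_m^j\times\mu_d$. A basis is $\varepsilon_0,\dots,\varepsilon_j$, together with their products by $\chi=\pi^{d/2}$ if $d$ is even. Define $y_i$ by $u_i=\zeta$, $\pi=1$, and put $y_*=s_0$.

\pt{(b)} $n=2j$, $p\leqslant2$. Then $U_j=\mu_m^j$, and a basis is $\varepsilon_0,\dots,\varepsilon_j$. Define $y_i$ by $u_i=\zeta$.

\pt{(c)} $n=2j$, $p\geqslant4$. Then $U_j$ is defined by $(u_1\cdots u_j)^{2d}=1$. We have $U_j^*=E\oplus\F_2\chi$, where $\chi=(u_1\cdots u_j)^d$ and $E$ is the quotient of $\F_2^j=\bigoplus\F_2u_i$ by $\varepsilon_1$.

Multiplication by $\varepsilon_1$ identifies $\Lambda^iE$ with the kernel of $\varepsilon_1$ on $\Lambda^{i+1}\F_2^j$, and $\varepsilon_1\varepsilon_{i+1}=i\,\varepsilon_{i+2}$. So, for $i<j$, the space $\Lambda^iE$ has a non-zero symmetric element $f_i$ exactly when $i$ is even or $i=j-1$. It is unique: $f_i=\varepsilon_i$ for $i$ even, and $f_{j-1}=u_1\cdots u_{j-1}$. A basis is formed by the $f_i$ and the $\chi f_i$. For $i<j$, define $y_i$ by $u_i=\zeta$, $u_j=\zeta^{-1}$. Define $y_*$ by $u_j=\zeta^{p/2}$.

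\smallskip
In each case, the coefficient of $\varepsilon_i$ (or $f_i$) in $\gamma_j(a)$ is the scalar product of $a$ with
\[
(s_1,\dots,s_j,y_1,\dots,y_i).
\]
The coefficient of its product by $\chi$ is obtained by appending $y_*$.

There is one more constraint, in case (c) with $d=1$:
\begin{equation}\label{same}
\text{$\gamma_j(a)$ and $\gamma_j(a^h)$ have the same coefficients on the $\chi f_i$.}
\end{equation}
Indeed, $(s_1,\dots,s_{j-1},y_1,\dots,y_i)$ centralizes the group $G(m,m,2)$ acting on the last two coordinates. In that group $y_*=-1$, and $s_j$ and $hs_jh^{-1}$ represent the two classes of reflections. So (\ref{same}) is an instance of (\ref{rec}).

Let $\Sigma_G$ consist of the above sequences and, when $n$ and $p$ are even, of the conjugates by $h$ of those with $j=n/2$. If $d=1$, omit the conjugates which contain $y_*$. Counting gives the polynomial of case 3, and the map of Theorem B is injective. For surjectivity, it is enough to realize the basis elements by invariants with values in $K/2$.

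\pt{\it Step 3. Construction of invariants.}

Let $\rho_0$ be the permutation representation of $G$ of degree $n$. Let $\rho_1$ be the real monomial representation obtained by raising all entries to the power $m/2$. Let $c_i$ be the component of degree $2i$ of
\[
w(\rho_0)\,w(\rho_1)\,(1+\pi^{m/2}).
\]
Denote by $\delta_l$ the character of $A_{j'}$ dual to $s_l$. On $A_{j'}$ we have $w(\rho_0)=\prod(1+\delta_l)$. The last factor above cancels the contribution of $v$ to $w(\rho_1)$, so the whole product restricts to
\[
\prod_l(1+\delta_l)(1+u_l)(1+u_l+\delta_l)=\prod_l(1+u_l\delta_l).
\]
Hence $a=w_{j-i}(\rho_0)\,c_i$ satisfies $\gamma_j(a)=\varepsilon_i$, and $\gamma_{j'}(a)=0$ for $j'\neq j$. Also $a^h=a$. Multiplying by $\pi^{d/2}$ when $d$ is even, we obtain all the basis elements in case (a), and in case (b) with $p=1$.

It remains to treat $n=2j$ with $p$ even. By what precedes, we need only control $\gamma_j(a)$ and $\gamma_j(a^h)$.

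The group $G(m,2,2)$ has two characters $\eta,\theta$ with values $\pm1$, given by its action on
\[
(x_1x_2)^{m/4}\qquad\text{and}\qquad(x_1x_2)^{m/4}(x_1^{m/2}-x_2^{m/2}).
\]
On the scalar $u$ their values are $u^{m/2}$ and $1$. On the antidiagonal matrix with entries $\xi,\xi^{-1}$ their values are $1$ and $-\xi^{m/2}$. Put
\[
H=G\cap\bigl(G(m,2,2)\wr\Sym_j\bigr).
\]
The two characters define homomorphisms $H\to\{\pm1\}\wr\Sym_j$, hence real representations $\rho_\eta,\rho_\theta$ of degree $j$. Put $\lambda=w_j(\rho_\theta)$.

Let $b$ be an invariant of $H$ which vanishes on every torsor on which $\lambda$ vanishes. We claim that
\begin{equation}\label{top}
\gamma_j(\Cor b)=\gamma_j(b),\qquad\gamma_j((\Cor b)^h)=0.
\end{equation}
A point of $G/H$ determines a partition of the coordinates into pairs. If it is not the standard partition, it is moved by some $s_l$, and Lemma 3 applies. The remaining points are represented by diagonal matrices $y\in G$, and are fixed by $A_j$. They are distinguished by the $j$ signs $(y_{2l-1}y_{2l})^{m/2}$, whose product is $1$. If one of these signs is $-1$, then $\rho_\theta$ has a trivial summand on $y^{-1}A_jy$, so $\lambda$ and $b$ vanish there. Only the trivial coset is left, whence the first formula. For the second, replace $y$ by $h^{-1}y$. The product of the signs is now $-1$, so all terms vanish.

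On $A_j$ we have $\lambda=\delta_1\cdots\delta_j$. Thus $b=\lambda\,w_i(\rho_\eta)$ has $\gamma_j(b)=\varepsilon_i$.

We also need $f_{j-1}$, when $p\geqslant4$ and $j$ is even. In that case $\pi^{m/4}=1$ on $G$. So $\rho_\eta$ takes its values in the Weyl group of type ${\sf D}_j$, and $\det\rho_\eta$ is the sign character of $\Sym_j$.

If $j=2$, this Weyl group is $\{\pm1\}\times\Sym_2$. Take for $b$ the product of $\lambda$ and the first projection.

If $j\geqslant4$, observe that $\lambda\cdot\det\rho_\eta=0$. Indeed, both factors come, through $\rho_\theta$, from the Weyl group of type ${\sf B}_j$. On a cube of that group, $w_j$ is either $0$ or the product of all the basic characters, and it is then killed by every character. So statement (i) of the real case applies.

Given an $H$-torsor, twist the unit quadratic form by $\rho_\eta$ and diagonalize the result as $\langle\alpha_1,\dots,\alpha_j\rangle$. Following [S1], \S20, put
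\[
b=\lambda\cdot\{\alpha_1,\dots,\alpha_{j-1}\}.
\]
Exchanging $\alpha_{j-1}$ and $\alpha_j$ changes this by $\lambda\cdot\{\alpha_1,\dots,\alpha_{j-2},\alpha_1\cdots\alpha_j\}$, which is $0$. So $b$ is symmetric in the $\alpha_i$. It involves $\alpha_1,\alpha_2$ only through $\{\alpha_1,\alpha_2\}$, which depends only on the binary form $\langle\alpha_1,\alpha_2\rangle$. By Witt's chain equivalence theorem, $b$ is a well-defined invariant. Clearly $\gamma_j(b)=f_{j-1}$.

By (\ref{top}), each $f=\varepsilon_i$ in case (b), and each $f=f_i$ in case (c), is now realized by an invariant $a_0$ with $\gamma_j(a_0)=f$ and $\gamma_j(a_0^h)=0$. The invariant $a_0^h$ does the same with the two components exchanged. If $d$ is even, multiplication by $\pi^{d/2}$ gives the $\chi f$, and we are done.

Suppose finally that $d=1$. Let $\alpha$ be the generic value of $a_0+a_0^h$. The stabilizer of the hyperplane $x_n=0$ is centralized by $h$, so $a_0+a_0^h$ vanishes on it. Hence $\alpha$ specializes to $0$ on the divisor $\Pi=0$ of $V/G$, and $\{\Pi\}\alpha$ is unramified there. By Lemma 1, $\{\Pi\}\alpha$ is the generic value of an invariant $a_1$.

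To compute $\gamma_j(a_1)$, put $\xi_l=x_{2l-1}+x_{2l}$ and $t_l=(x_{2l-1}-x_{2l})^2/\xi_l^2$. Then
\[
k_0(V)^{A_j}=k_0(\xi_1,\dots,\xi_j)^{U_j}(t_1,\dots,t_j),\qquad\Pi=\prod\xi_l^2(1-t_l)/4,
\]
and $\gamma_j$ is obtained by taking the residues at $t_1=0,\dots,t_j=0$. The class of $(\xi_1\cdots\xi_j)^2$ is the generic value of $\chi$. Hence $\gamma_j(a_1)=\chi f$. In view of (\ref{same}), this completes the proof of case 3.

\smallskip
[For $G(4,4,3)$, the sequence of length $2$ is $(s_1,y_1)$, with $y_1=\diag(i,i,-1)$ and $i=\zeta_4$. Every abelian subgroup generated by reflections is conjugate to a subgroup of $\langle s_1,y_1^2\rangle$. By (\ref{ab}), $e(s_1,y_1)$ vanishes there, as announced.]

\subhead{Proof for $G_{25},G_{26},G_{32}$.}

We use the following facts, cf.\ [LT], [T]. The group $G_{26}$ is $G_{25}\times\{\pm1\}$, and it contains $G(3,1,3)$ with index $8$. The groups $G_{25}$ and $G_{32}$ have one orbit of mirrors, and their reflections have order $3$. The subgroup of $G_{32}$ fixing a root is $G_{25}$.

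By Lemma 1 and the product formula, only $\ell=3$ needs an argument. By restriction to $G(3,1,3)$, a normalized invariant of $G_{26}$ is determined by $\sca a{(s)}\in M(k_0)[3]$, where $s$ is a reflection of order $3$. The character $\det^2$ realizes every value. The same then holds for the direct factor $G_{25}$.

The group $G_{32}$ contains $\langle s\rangle\times G_{25}$ with index $80$. So $a$ is determined by its scalar products with $\varnothing$, $(s)$, $(s')$ and $(s,s')$, where $s'\in G_{25}$ is a reflection with the same eigenvalues as $s$. The facts above show that $G_{32}$ is transitive on such ordered pairs. Hence $(s')$ is conjugate to $(s)$, and $(s,s')$ is conjugate to $(s',s)$. By antisymmetry, $\sca a{(s,s')}=0$. The determinant again realizes every value of $\sca a{(s)}$. This proves case 4.

\subhead{Proof for $G_{29}$ and $G_{31}$.}

We may assume $\ell=2$ and $2M=0$, and $k_0$ contains $i=\zeta_4$. The groups $G_{29}$ and $G_{31}$ are obtained from $G(4,4,4)$ and $G(4,2,4)$ by adjoining the reflection with root $(1,1,1,1)$. The indices are $5$ and $15$. Put $\varphi=\sum x_l^4$ and
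\[
\psi_1=x_1^2x_2^2+x_3^2x_4^2,\qquad\psi_2=x_1^2x_3^2+x_2^2x_4^2,\qquad\psi_3=x_1^2x_4^2+x_2^2x_3^2.
\]
The group $G_{31}$ permutes the six quartics of Maschke [M]:
\begin{align*}
\Phi_1,\Phi_2&=\varphi+6\psi_1\pm6(\psi_2-\psi_3),\\
\Phi_3,\Phi_4&=\varphi-6\psi_1\pm6(\psi_2+\psi_3),\\
\Phi_5,\Phi_6&=-2\varphi\mp24\,x_1x_2x_3x_4.
\end{align*}
The subgroup $G(4,4,4)$ induces $\Sym_4$ on the first four and fixes the last two; the extra reflection induces $(45)$. So we get surjections $G_{31}\to\Sym_6$ and $G_{29}\to\Sym_5$. Comparing indices, $G(4,2,4)$ is the stabilizer of $\{5,6\}$ in $G_{31}$, and $G(4,4,4)$ is the stabilizer of $5$ in $G_{29}$.

Let $r_1,r_2,r_3,z_1$ act on the first two coordinates by
\[
\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad\begin{pmatrix}i&0\\0&i\end{pmatrix},
\]
and trivially on the last two. Define $r_1',r_2',r_3',z_2$ in the same way on the last two coordinates. Put $\tau_1=(12)$, $\tau_2=(34)$, $\tau_3=(56)$. Then $r_k$ and $r_k'$ map to $\tau_k$, while $z_1$ and $z_2$ map to $\tau_1\tau_2\tau_3$.

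These elements generate $L=G(4,2,2)\times G(4,2,2)$. For any invariant $a$ of $L$ and any sequence $\sigma$ in the second factor, (\ref{rec}) gives
\begin{equation}\label{three}
\sum_{k=1}^3\sca a{(r_k,z_1,\sigma)}=0.
\end{equation}
The same holds with the two factors exchanged.

\pt{\it The group $G_{31}$.} By case 3 and (\ref{ab}), an invariant $a$ is determined by its scalar products with
\begin{gather*}
\varnothing,\quad(r_3'),\quad(r_1),\quad(r_1,z_1),\quad(r_1,r_3'),\quad(r_1,r_3',z_1),\\
(r_1,r_l'),\quad(r_1,r_l',z_1),\quad(r_1,r_l',z_1,z_2)\qquad(l=1,2).
\end{gather*}
The $60$ reflections of $G_{31}$ are conjugate, so four lie over each transposition. Those over $\tau_1,\tau_2,\tau_3$ are therefore the twelve reflections of $L$. An element whose image permutes the $\tau_k$ thus normalizes $L$. After multiplying it, if necessary, by the permutation $(13)(24)$ of the coordinates, which has trivial image, we may assume that it preserves each of the two planes.

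It follows that every permutation of the indices $1,2,3$ is induced by an element of $G_{31}$ which fixes $z_1,z_2$ and permutes accordingly the $L$-conjugacy classes of the $r_k$ and of the $r_k'$. In particular, $\sca a{(r_k,z_1)}$ does not depend on $k$. Also, the scalar products with $(r_k,r_l')$, $(r_k,r_l',z_1)$ and $(r_k,r_l',z_1,z_2)$ depend only on whether $k=l$.

By (\ref{three}), $a$ therefore has scalar product $0$ with $(r_1,z_1)$, $(r_1,r_1',z_1)$ and $(r_1,r_1',z_1,z_2)$. The pair $(r_1,r_1')$ is conjugate to $(r_3,r_3')$, hence to $(r_3,z_1^2r_3)$, and gives $0$ by (\ref{ab}). So $a$ is determined by the five initial segments of
\[
\sigma=(r_1,r_2',z_1,z_2),
\]
which we take as $\Sigma_G$.

An invariant of degree $r$ with values in $K/2$ has scalar product $0$ with sequences of length $>r$. It is thus enough to find, for each $r\leqslant4$, one whose scalar product with the segment of length $r$ is $1$. For $r\leqslant3$, take the class $w_r$ of the permutation representation of $\Sym_6$.

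For $r=4$, take an invariant $b$ of $G(4,2,4)$ of degree $4$, and put $D_{kl}=\sca b{(r_k,r_l',z_1,z_2)}$. By case 3 we can arrange $D_{11}=0$ and $D_{12}=1$. Conjugation by $\diag(1,i,1,i)$ gives $D_{22}=D_{11}=0$. By (\ref{three}), the rows and columns of $(D_{kl})$ have sum $0$, so $D_{23}=D_{21}=D_{31}$.

The cosets of $G(4,2,4)$ are the $15$ pairs in $\{1,\dots,6\}$. Those other than $\{1,2\}$, $\{3,4\}$, $\{5,6\}$ contribute nothing to $\sca{\Cor b}\sigma$, by Lemma 3 applied to $r_1$ or $r_2'$. These three are permuted cyclically by one of the elements found above. Hence
\[
\sca{\Cor b}\sigma=D_{12}+D_{23}+D_{31}=1.
\]

\pt{\it The group $G_{29}$.} Put $y=z_1r_3'$, $z=z_1z_2$ and $\omega=z_2^2$. Their images in $\Sym_5$ are $(12)(34)$, $1$ and $1$. By case 3, (\ref{ab}) and (\ref{same}), Theorem B holds for $G(4,4,4)$ with the seven sequences
\begin{equation}\label{seven}
\varnothing,\quad(r_1),\quad(r_1,y),\quad(r_1,r_2'),\quad(r_1,r_2',z),\quad(r_1,r_1',\omega),\quad(r_1,r_1',\omega,z)
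\end{equation}
together with $(r_1,r_1')$ and $(r_1,r_1',z)$.

The reflection with root $(1,1,i,-i)$ belongs to $G_{29}$. It commutes with $r_1$ and $z$, and conjugates $r_1'$ to $y^2r_1$. By (\ref{ab}), an invariant of $G_{29}$ therefore has scalar product $0$ with the last two sequences.

Conversely, let $b$ be an invariant of $G(4,4,4)$ which has scalar product $0$ with these two. We show that $\sca{\Cor b}\sigma=\sca b\sigma$ for each $\sigma$ in (\ref{seven}); this will prove that (\ref{seven}) can be taken as $\Sigma_G$. The cosets are the points $1,\dots,5$.

If $\sigma\neq(r_1,y)$, the group generated by $\sigma$ is generated by reflections and possibly $z$. By Lemma 3 only its fixed points contribute. For $\varnothing$ there are five. For $(r_1,r_2')$ and $(r_1,r_2',z)$ the only one is $5$.

For the other three sequences there are three fixed points, and each contributes $\sca b\sigma$. For $(r_1)$, this holds because the reflections of $G(4,4,4)$ are conjugate. For the other two, we may replace $\omega$ by the reflection $\omega r_1'$. Up to order, every cube of length $3$ in $G(4,4,4)$ is conjugate in that group to $(r_1,r_l',\omega r_l')$ with $l=1$ or $2$. By (\ref{same}), both values of $l$ give the same scalar product, with or without $z$.

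Finally let $\sigma=(r_1,y)$. The point $5$ contributes $\sca b\sigma$, and the orbit $\{1,2\}$ contributes $0$ by Lemma 3. The orbit $\{3,4\}$ has stabilizer $\langle r_1,y^2\rangle$. Since the norm of $\sqrt{t_2}$ is $-t_2$, its contribution is $\sca bc$, where $c$ is a $G_{29}$-conjugate of the cube $(r_1,y^2r_1)$ lying in $G(4,4,4)$.

Every cube of length $2$ in $G(4,4,4)$ is conjugate in that group to $(r_1,y^2r_1)$, $(r_1,r_1')$ or $(r_1,r_2')$. The last case is excluded, because the two terms of $c$ have the same image in $\Sym_5$. In the first two cases $\sca bc=0$. This proves case 5, and with it Theorem B. \hfill$\square$

\head{Dependence on the ground field}

The sets $\Sigma_G$ do not change when $k_0$ is enlarged. One cannot simply drop the hypothesis that $G$ is a reflection group over $k_0$. For $G=\mathbf Z/4\mathbf Z$ and $k_0=\mathbf Q$, the normalized mod $2$ invariant of degree $1$ is killed by $\{-1\}$, so the module of invariants is not free.

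The hypothesis on the characteristic can be weakened for $\ell=2$. The following statement contains Theorem A of [S2] in all odd characteristics.

\stat{Theorem C.}{Let $G$ be a complex reflection group with no irreducible factor among $G_4,\dots,G_{22},G_{25},G_{26},G_{32}$. Let $k_0$ be a field of characteristic $\neq2$ which is an algebra over the ring of integers of the field generated by the character values of the reflection representation. Then Theorems {\rm A} and {\rm B} hold for $\ell=2$.}

Consider first the monomial representation of $G(m,p,n)$, with $m$ a power of $2$ (possibly $1$ or $2$) and $n\geqslant3$. In every odd characteristic, the quotient is an affine space. The mirrors and their stabilizers are as in characteristic $0$, and the pointwise stabilizers are cyclic $2$-groups. The same holds for the groups $\Gamma(Q,n)$ on the open sets used in Step 1. Nothing more was used in the proofs for these groups. For the classical Weyl groups, note that the subgroups occurring in the induction are products of classical Weyl groups. For $n=2$ the group is a $2$-group, so its order is invertible.

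An arbitrary $G(m,p,n)$ retracts onto $G(m_2,p_2,n)$, which has odd index. The arguments for $G_{24},G_{27},G_{29},G_{31},G_{33},G_{34}$ use only the result for a subgroup of odd index, formula (\ref{rec}) for $2$-groups, and transfers. The odd index argument applies equally to the groups of types $\sf E_6,E_7,E_8,F_4,H_3,H_4$, with the subgroups
\[
\sf D_5,\quad A_1\times D_6,\quad D_8,\quad B_4,\quad A_1^3,\quad D_4
\]
(the first four are those used in [S2]). \hfill$\square$

\smallskip
Thus, for $\ell=2$ and odd characteristic, the only cases left open are the excluded groups in characteristic $3$ or $5$, when it divides their order. We have not treated characteristic $2$, nor odd $\ell$ in a characteristic dividing $|G|$.

\bigskip
\begin{center}References\end{center}

\noindent[BB] F. Bogomolov and C. B\"ohning, {\it Isoclinism and stable cohomology of wreath products}, arXiv:1204.4747.

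\noindent[D] J. Ducoat, {\it Cohomological invariants of finite Coxeter groups}, arXiv:1112.6283.

\noindent[GH] S. Gille and C. Hirsch, {\it On the splitting principle for cohomological invariants of reflection groups}, Transform. Groups 27 (2022), 1261--1285; arXiv:1908.08146.

\noindent[Gu] P. Guillot, {\it Geometric methods for cohomological invariants}, Doc. Math. 12 (2007), 521--545.

\noindent[H] C. Hirsch, {\it On the decomposability of mod $2$ cohomological invariants of Weyl groups}, Comment. Math. Helv. 95 (2020); arXiv:1805.04670.

\noindent[LT] G. I. Lehrer and D. E. Taylor, {\it Unitary Reflection Groups}, Cambridge Univ. Press, 2009.

\noindent[M] H. Maschke, {\it \"Uber die quatern\"are, endliche, lineare Substitutionsgruppe der Borchardt'schen Moduln}, Math. Ann. 30 (1887), 496--515.

\noindent[R] M. Rost, {\it Chow groups with coefficients}, Doc. Math. 1 (1996), 319--393.

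\noindent[S1] J-P. Serre, {\it Cohomological invariants, Witt invariants, and trace forms}, ULS 28, 1--100, AMS, 2003.

\noindent[S2] J-P. Serre, {\it Cohomological invariants mod $2$ of Weyl groups}, Oberwolfach Report 21 (2018), 1284--1286; arXiv:1805.07172.

\noindent[T] D. E. Taylor, {\it Simple extensions of reflection subgroups of primitive complex reflection groups}, arXiv:1201.1348.

\noindent[V] V. Voevodsky, {\it Motivic cohomology with $\mathbf Z/2$-coefficients}, Publ. Math. IH\'ES 98 (2003), 59--104.

\bigskip
\noindent{\it Note.} The real case is not new. It is due to Serre [S2] for Weyl groups, and to Hirsch, whose Diplomarbeit (see [H]) also treats the other finite Coxeter groups under hypotheses on the ground field. Detection on cubes goes back to [S1], \S25, and is proved for real reflection groups in [D] and [GH]. We have included a proof because the other cases depend on it, and because formula (\ref{cor}) replaces the case-by-case construction of the basis.

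The proof of Lemma 1 adapts Totaro's description of invariants as unramified classes (Appendix C to [S1]; see also [Gu]). Induction by residues, as in Step 1, is Serre's method for symmetric groups. Bogomolov and B\"ohning [BB] prove related detection results for the stable cohomology of wreath products. We know of no earlier determination of all the invariants of the non-real groups $G(m,p,n)$ in general, or of the non-real exceptional groups.

\end{document}
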